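\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\muf}{\mu_\varphi}
\newcommand{\pp}{\varphi^\dagger\varphi}
\newcommand{\mbar}{\overline m}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bfseries Order $g^3$ and $g^4\ln g$ susceptibilities\\[2mm]
in the symmetric phase of the Standard Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The susceptibilities of the hot Standard Model convert charge densities into chemical potentials and fix the baryon number that accompanies a given $B-L$. They have been known through order $g^2$ in the couplings. We obtain the complete terms of order $g^3$ and $g^4\ln(1/g)$ in closed form. The main new ingredient is a set of three-loop diagrams of the dimensionally reduced theory which exist only at non-zero Higgs chemical potential. Near the electroweak crossover we express the result through order $g^3$ in terms of a single non-perturbative quantity, the Higgs condensate. In the ratio of $B$ to $B-L$ at TeV temperatures, the $g^3$ term is nearly as large as the $g^2$ term and has the opposite sign.
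\end{abstract}

\section{Introduction}

The equilibrium state of the primordial plasma is labeled by the temperature $T$ and by the charges $Q_r$ that are conserved on the Hubble time scale. Above the electroweak crossover these include the three combinations $X_a=B/3-L_a$ of baryon and lepton flavor numbers. The asymmetries of interest for baryogenesis are tiny. The grand canonical potential
\begin{equation}
\Omega=-T\ln\tr\exp[(\mu_rQ_r-H)/T]
\end{equation}
is therefore needed only to second order in the chemical potentials, where it is given by the susceptibilities
\begin{equation}
\chi_{rr'}=-\frac1V\left.\frac{\partial^2\Omega}{\partial\mu_r\partial\mu_{r'}}\right|_{\mu=0}.
\end{equation}
The same quadratic form tells how much of an asymmetry produced in leptogenesis \cite{fy} appears as baryon number \cite{ks,ls}. Its inverse is a factor in the lepton number washout rate \cite{bl}.

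We count all gauge and Yukawa couplings as $O(g)$ and the Higgs self-coupling $\lambda$ as $O(g^2)$. B\"odeker and Laine \cite{bl} found that the corrections to $\chi$ begin at order $g$, and computed part of order $g^2$. B\"odeker and Sangel \cite{bs} completed that order and related the result near the crossover to the Higgs condensate. Recently Benso et al.\ \cite{benso} carried the order $g^2$ calculation to the broken phase and used it to follow the freeze-out of baryon number. To our knowledge no complete result exists beyond order $g^2$.

More is known in two special cases. At $\mu=0$ the Standard Model pressure is available through order $g^5$ \cite{gv,lm}, and the thermal masses through order $g^6$ \cite{chala}. In pure QCD the quark number susceptibilities are known through order $g^6\ln g$ \cite{vuorinen}. Neither case contains a light boson with a chemical potential. In the Standard Model the Higgs field acquires one, and this produces cubic vertices with the temporal gauge fields \cite{gynther,bs}.

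Here we compute the susceptibilities through order $g^4\ln(1/g)$. The result is given in (\ref{hard}) and (\ref{xi1})--(\ref{xi4}). It requires the three-loop diagrams with two cubic vertices, which we reduce to logarithms and dilogarithms for arbitrary masses. We also extend the crossover relation of \cite{bs} to order $g^3$, see (\ref{cross}). The pure QCD terms in our formulas are those of \cite{vuorinen}. The three-loop Higgs condensate, which is one ingredient, goes back to \cite{gv,lm}, and we rederive it in the appendix.

Section \ref{s:gauge} fixes the notation, and section \ref{s:dr} identifies the terms that can contribute. The hard part and the effective theory are the subjects of sections \ref{s:hard} and \ref{s:eft}. Section \ref{s:soft} contains the main calculation, and section \ref{s:us} treats the crossover region. In section \ref{s:kappa} we apply the result to the equilibrium baryon number.

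\section{Chemical potentials and gauge charges}
\label{s:gauge}

We impose hypercharge neutrality as in \cite{ks,bs}. The constant mode of the hypercharge field $B_0$ is equivalent to a chemical potential $\mu_Y$. Let $\widetilde\Omega$ be the potential with this mode held fixed. Diagrams that fall apart when one $B_0$ line is cut do not contribute to it, and $\Omega$ is its value at $\partial\widetilde\Omega/\partial\mu_Y=0$. We write the quadratic part as
\begin{equation}
\Xi\equiv-\frac{12}{VT^2}\big[\widetilde\Omega(\mu)-\widetilde\Omega(0)\big]
=\Xi_{rr'}\mu_r\mu_{r'}+2\,\Xi_{rY}\mu_r\mu_Y+\Xi_{YY}\mu_Y^2 ,
\end{equation}
and drop $O(\mu^4)$ terms throughout. Then
\begin{equation}
\chi_{rr'}=\frac{T^2}{6}\Big(\Xi_{rr'}-\frac{\Xi_{rY}\,\Xi_{r'Y}}{\Xi_{YY}}\Big).
\label{chi}
\end{equation}

The Higgs doublet has $\muf=\mu_Y/2$. The fermions $\alpha=q,u,d,\ell,e$ have $\mu_\alpha=y_\alpha\mu_Y+\mu_rT_{r,\alpha}$, where $y_\alpha$ is the hypercharge and $T_{r,\alpha}$ represents $Q_r$ on the three families. We take the matrices $\mu_\alpha$ diagonal. The gauge groups U(1), SU(2), SU(3) are labeled by $i=1,2,3$ and have $N_i=1,3,8$ generators. Weighting each multiplet with its Dynkin index, and the Higgs with an extra minus sign, we define
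\begin{align}
\nu_1&=\tr\big(\tfrac16\mu_q^2+\tfrac43\mu_u^2+\tfrac13\mu_d^2+\tfrac12\mu_\ell^2+\mu_e^2\big)-\tfrac12\muf^2,\nonumber\\
\nu_2&=\tr\big(\tfrac32\mu_q^2+\tfrac12\mu_\ell^2\big)-\tfrac12\muf^2,\qquad
\nu_3=\tr\big(\mu_q^2+\tfrac12\mu_u^2+\tfrac12\mu_d^2\big).
\end{align}
Sums over Yukawa vertices are abbreviated by
\begin{equation}
Y[\,\cdots]=\sum_{f=u,d,e}n_f\sum_{ab}|(h_f)_{ab}|^2(\cdots),\qquad n_u=n_d=3,\quad n_e=1 .
\end{equation}
Inside the bracket, $L$ and $R$ denote the doublet and the singlet that meet at the vertex. Charge conservation gives $\mu_L-\mu_R=\eta\muf$, with $\eta=-1$ for $f=u$ and $\eta=1$ otherwise. We also set $C=(g_1^2+3g_2^2)/4$.

\section{Dimensional reduction}
\label{s:dr}

Following \cite{bn,klrs} we split $\Xi$ into contributions from hard ($\sim T$), soft ($\sim gT$) and ultrasoft momenta. A term $g^n\mu^2$ in $\Xi$ is said to be of order $g^n$. We use dimensional regularization in $d=3-2\eps$ space dimensions with $\overline{\rm MS}$ scale $\Lambda$. The hard part is a series in $g^2$, so that order $g^3$ comes entirely from the three-dimensional theory.

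Assume for now that the thermal Higgs mass $m$, like the Debye masses $M_i$, is of order $gT$. At $\mu=0$ a soft diagram with $l$ loops contributes $g^{l+2}T^4$ to $\widetilde\Omega/V$. The terms of order $\mu^2$ fall into three classes.
\begin{enumerate}
\item At tree level $m^2$ is shifted by $-\muf^2$, and there are cubic vertices proportional to $g\muf$. One shift, or two such vertices, give a relative factor $\mu^2/(gT)^2$. These terms are of order $g^l$, and we need them through three loops.
\item Hard loops add $O(g^2\mu^2)$ and $O(g^4T^2)$ to the squared masses, $O(g^3\mu)$ to the cubic Higgs vertices, and $O(g^4)$ to the squared gauge couplings and the quartic couplings. These terms are of order $g^{l+2}$ or smaller. At one loop only the masses occur.
\item Everything else is at most of order $g^5$. Cubic self-couplings of the temporal fields are $O(g^3\mu)$. They contribute $g^6$ at two loops, and first interfere with the Higgs vertices at three loops, giving $g^5$. Chern--Simons terms are $O(g^2\mu)$ and parity odd. They must occur twice and give $g^6$. The $\mu$-dependence of the gauge and quartic couplings is of relative size $g^2\mu^2/T^2$ and also gives $g^6$. Operators with more derivatives are suppressed by $g^2m^2/T^2\sim g^4$ relative to class 1.
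\end{enumerate}
The magnetic gauge fields add a non-perturbative term of size $g^6T^4$ \cite{linde}. It depends on $\mu$ through the effective gauge coupling, whose relative change is $g^2T\muf^2/m^3$. This is again of order $g^5$.

\section{Hard contributions}
\label{s:hard}

The massless bosonic and fermionic tadpole sum-integrals are
\begin{equation}
b(\mu)=\frac{T^2}{12}-\frac{\mu^2}{8\pi^2},\qquad
\tilde b(\mu)=-\frac{T^2}{24}-\frac{\mu^2}{8\pi^2}.
\end{equation}
The two-loop diagrams are products of these \cite{bl,bs}. With the Higgs potential $m_0^2\pp+\lambda(\pp)^2$ and $m_0^2\sim g^2T^2$, the hard part reads
\begin{align}
\Xi_{\rm hard}={}&\tr\big(6\mu_q^2+3\mu_u^2+3\mu_d^2+2\mu_\ell^2+\mu_e^2\big)+4\muf^2
-\frac3{8\pi^2}\Big\{\sum_{i=1}^3N_ig_i^2\nu_i+Y[\mu_L^2+\mu_R^2]\Big\}\nonumber\\
&+\frac{\muf^2}{\pi^2}\Big\{\frac{3\lambda}2+\frac{3m_0^2}{T^2}+\frac{Y[1]}4\Big\}+O(g^4).
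\label{hard}
\end{align}
This is eq.~(4.12) of \cite{bs}, except that our coefficient of $(g_1^2+3g_2^2)\muf^2$ is $3/(16\pi^2)$, half of the one printed there. Our value follows from the diagrams (4.9) and (4.10) of that paper. Their contributions to $-\widetilde\Omega/V$ add up to $-(g_1^2+3g_2^2)[b(\muf)b(0)+b(\muf)^2/4]$.

\section{The dimensionally reduced theory}
\label{s:eft}

With real, canonically normalized temporal fields $A_0^A$, the Euclidean Lagrangian is
\begin{align}
\mathcal L_{\rm soft}={}&\tfrac14(F^A_{kl})^2+\tfrac12(D_kA_0^A)^2+\tfrac12M_A^2(\mu)(A_0^A)^2
+|D_k\varphi|^2+m^2(\mu)\,\pp+\lambda_3(\pp)^2\nonumber\\
&+\varphi^\dagger(\cA_1+\cA_2)^2\varphi+2i\,\varphi^\dagger(\rho_1\cA_1+\rho_2\cA_2)\varphi .
\label{L}
\end{align}
Here $A$ runs over all twelve generators, and $\cA_i=\sum_{A\in i}t^AA_0^A$. The Higgs generators $t^A$ include the three-dimensional gauge couplings. At leading order they are $g_1\sqrt T/2$ and $g_2\sqrt T\sigma^a/2$, while $\lambda_3=\lambda T$ and $\rho_i=\muf$.

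From now on sums over $i,j$ run over $1,2$ unless indicated. The Higgs Casimirs $c_i$, the adjoint Casimirs $a_i$ and the indices $\tau_i$ are
\begin{equation}
c_1=\tfrac14g_1^2T,\quad c_2=\tfrac34g_2^2T,\quad c=c_1+c_2,\qquad
a_1=0,\quad a_2=2g_2^2T,\qquad \tau_i=\tfrac12g_i^2T .
\end{equation}
We also need
\begin{equation}
w_{ij}=\tfrac12\!\sum_{A\in i,\,B\in j}\!\tr\big(t^A\{t^A,t^B\}t^B\big)=2c_ic_j-\tfrac12\delta_{ij}c_ia_i,\qquad
\Delta=\sum_ic_iM_i .
\end{equation}

At $\mu=0$ the masses are
\begin{equation}
M_{1,2}^2=\tfrac{11}6g_{1,2}^2T^2,\quad M_3^2=2g_3^2T^2,\quad
m^2=m_0^2+T^2\Big(\frac\lambda2+\frac C4+\frac{Y[1]}{12}\Big)+O(g^4T^2).
\end{equation}
Our results are expressed through the $\overline{\rm MS}$ parameter $m^2(\Lambda)$, {\em including} its $O(g^4T^2)$ part. That part is independent of $\mu$ and known, see \cite{klrs} and eq.~(34) of \cite{gv}. The mass counterterm is $-\gamma/[4\eps(4\pi)^2]$, so that $dm^2/d\ln\Lambda=-\gamma/(4\pi)^2$, with \cite{gv}
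\begin{equation}
\gamma=T^2\big(\tfrac{81}{16}g_2^4-\tfrac{15}8g_1^2g_2^2-\tfrac7{16}g_1^4+12C\lambda-12\lambda^2\big).
\label{gamma}
\end{equation}

Matching relations at finite density have been given in \cite{gynther,benso}. We need them with $\mu_Y$ held fixed, and derive them in this form. Introduce temporarily an isospin chemical potential $\mu_I$, so that the two Higgs components have $\mu_\pm=\muf\pm\mu_I/2$. In background Feynman gauge the chemical potentials only shift the frequencies. The numerators in the one-loop Higgs self-energy at four-momentum $P$ are
\[
(2P+Q)^2=2(P+Q)^2-Q^2+2P^2,\qquad 2Q\cdot(P+Q)=Q^2+(P+Q)^2-P^2 .
\]
On the mass shell $P^2=O(g^2T^2)$, so the $P^2$ terms affect the $\mu$-dependence of the mass only at $O(g^4\mu^2)$. The remaining terms are tadpoles. For the upper component they give
\begin{align}
m_+^2={}&m_0^2-\mu_+^2+\lambda\big[4b(\mu_+)+2b(\mu_-)\big]+\frac{g_1^2+g_2^2}4\big[2b(0)+b(\mu_+)\big]\nonumber\\
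&+\frac{g_2^2}2\big[2b(\mu_I)+b(\mu_-)\big]-Y\big[\tilde b(\mu_L+\eta\mu_I/2)+\tilde b(\mu_R)\big].
\label{mplus}
\end{align}
Setting $\mu_I=0$ we find $m^2(\mu)=m^2-\muf^2+\delta m^2$ with
\begin{equation}
\delta m^2=\frac1{8\pi^2}\Big\{Y[\mu_L^2+\mu_R^2]-(6\lambda+C)\muf^2\Big\}.
\label{dm}
\end{equation}
A complex scalar and a Weyl fermion of unit charge contribute $4b(\mu)$ and $-4\tilde b(\mu)$ to a squared Debye mass. Hence
\begin{equation}
M_i^2(\mu)=M_i^2+\frac{g_i^2\nu_i}{2\pi^2}.
\label{dM}
\end{equation}

For the logarithm at order $g^4$ we also need $\delta\rho_i=\rho_i-\muf$. A constant temporal field is an imaginary chemical potential. Thus $\rho_1$ and $\rho_2$ equal $-\partial m_+^2/\partial\mu_Y$ and $-\partial m_+^2/\partial\mu_I$ at $\mu_I=0$, multiplied by $(Z_s/Z_t)^{1/2}$. Here $Z_t$ and $Z_s$ are the coefficients of the electric and magnetic kinetic terms after the hard modes are integrated out.

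A complex scalar of unit charge adds $(4-d)I/3$ to $Z_t$ and $I/3$ to $Z_s$, where $I=1/(16\pi^2\eps)+O(1)$ is the sum-integral of $1/Q^4$. The difference is $1/(24\pi^2)$. Spin couplings give equal contributions to $Z_t$ and $Z_s$. In the difference, a Weyl fermion therefore counts as minus one complex scalar, and the gauge field with its ghosts as one complex adjoint scalar. Summing the indices gives $24\pi^2(Z_t-Z_s)=(\frac12-10)g_1^2$ for U(1) and $(\frac12+2-6)g_2^2$ for SU(2). It follows that
\begin{align}
16\pi^2\delta\rho_1&=\big(12\lambda+\tfrac{11}3g_1^2+\tfrac32g_2^2\big)\muf-4Y[y_L\mu_L+y_R\mu_R],\nonumber\\
16\pi^2\delta\rho_2&=\big(4\lambda+\tfrac12g_1^2+\tfrac23g_2^2\big)\muf-2Y[\eta\mu_L].
\label{drho}
\end{align}
At $\mu_Y=0$, eqs.~(\ref{dm})--(\ref{drho}) agree with the corresponding terms in eqs.~(23), (25) and (29) of \cite{gynther}.

We now list the three-dimensional integrals. {\em In intermediate steps we omit a factor $1/(4\pi)$ per loop. It is restored in all formulas for $\Xi$.} Let $D_x(p)=1/(p^2+x^2)$ and $L_x=\ln(\Lambda/2x)$. The tadpole, the bubble whose masses sum to $x$, and the sunset are \cite{bn,rajantie}
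\begin{gather}
A(x)=-x\big[1+2\eps(1+L_x)\big],\qquad
B(p;x)=\frac1p\arctan\frac px=\int_x^\infty\!dt\,D_t(p),\label{AB}\\
S(x,y,z)=\frac1{4\eps}+\frac12+\ln\frac\Lambda{x+y+z}.
\end{gather}
At three loops we meet the finite integral $F(x,y;z)=\int_pB(p;x)B(p;y)D_z(p)$, cf.\ \cite{rajantie}. By (\ref{AB}) and partial fractions, its $x$-derivative is a difference of sunsets,
\begin{equation}
\partial_xF(x,y;z)=-\frac1{x^2-z^2}\ln\frac{x+y}{z+y}.
\label{Fx}
\end{equation}
Integrating from $x=\infty$, with $\xi_x=(x-z)/(x+z)$, we get
\begin{align}
F(x,y;z)&=\frac1{2z}\Big[\frac{\pi^2}6-\Li(\xi_x)-\Li(\xi_y)+\Li(\xi_x\xi_y)\Big],\label{F}\\
F(x,y;0)&=\frac1x\ln\Big(1+\frac xy\Big)+\frac1y\ln\Big(1+\frac yx\Big).
\end{align}
Since $F$ is homogeneous of degree $-1$,
\begin{equation}
2z^2\int_pB(p;x)B(p;y)D_z^2(p)=(1+x\partial_x+y\partial_y)F(x,y;z).
\label{F2}
\end{equation}
Finally, in Feynman gauge a spatial gauge boson changes the propagator of a scalar of unit charge by $D_x^2\Sigma_x$, where
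\begin{equation}
\Sigma_x(p)=-A(x)+2(p^2-x^2)B(p;x),\qquad
U(x)\equiv\int_pD_x^2\Sigma_x=\frac1{2\eps}+\frac12+2L_x .
\label{Sigma}
\end{equation}

\section{Soft contributions for soft Higgs mass}
\label{s:soft}

Let $\mathcal P=-\widetilde\Omega_{\rm soft}/(VT)$. Its one-loop value is $m^3/(3\pi)+\sum_{i=1}^3N_iM_i^3/(12\pi)$. Inserting (\ref{dm}) and (\ref{dM}) here gives the class 2 terms of order $g^3$. The class 1 terms are $\muf^2(\av{\pp}-2X)$, with
\begin{equation}
X=\int d^dx\,\av{\mathcal O(x)\mathcal O(0)},\qquad \mathcal O=\varphi^\dagger(\cA_1+\cA_2)\varphi .
\end{equation}
The averages are taken at $\mu=0$, and $B_0$-reducible diagrams are left out. Through three loops we write
\begin{align}
\av{\pp}&=-2m+\Big[6\lambda_3+\frac\Delta m+2c\,U(m)\Big]-\frac Km,\label{cond}\\
X&=2\sum_ic_i\,S(m,m,M_i)+2J .\label{X}
\end{align}
The two-loop terms are those of \cite{bs}, and their poles cancel in $\av{\pp}-2X$. It remains to find $K$ and $J$.

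The coefficient $K=K_H+K_D$ is derived in the appendix. The diagrams without temporal fields give
\begin{align}
K_H={}&c^2\Big(-3L_m-\frac{17}4+6\ln2-\frac{\pi^2}3\Big)+c_2a_2\Big(\frac72L_m-\frac{13}4-3\ln2\Big)\nonumber\\
&+\sum_ic_i\tau_i\Big(-L_m+\frac16+\frac43\ln2\Big)+c\lambda_3(12L_m-9)+\lambda_3^2(3+12\ln2-12L_m).
\label{KH}
\end{align}
With $L_{ij}=\ln[\Lambda/(2m+M_i+M_j)]$, the others give
\begin{align}
K_D={}&-\frac{\Delta^2}{4m^2}-\frac{2c\Delta}m+m\sum_i\frac{c_i\tau_i}{M_i}-\sum_{ij}w_{ij}\Big(L_{ij}+\frac12\Big)
+c_2a_2\Big(\frac5{12}+2L_{M_2}-\frac{L_{22}}2\Big)\nonumber\\
&+\frac{c_2a_2}6\Big[\frac{M_2}m-\frac{M_2^2}{m^2}\ln\Big(1+\frac m{M_2}\Big)+\frac{2m}{M_2}\ln\Big(1+\frac{M_2}m\Big)\Big].
\label{KD}
\end{align}

We turn to $J$. In the two-loop diagram for $X$, two Higgs lines and one temporal line join the two operators. The three-loop diagrams contain in addition either one scalar quartic vertex or one spatial gauge boson. None of them has a logarithmic divergence or subdivergence, so we may set $d=3$.

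A quartic vertex on a single line shifts the squared mass by
\begin{equation}
\Pi_\varphi=6\lambda_3A(m)+\sum_ic_iA(M_i)\qquad\text{or}\qquad\Pi_i=2\tau_iA(m).
\label{tad}
\end{equation}
Differentiating the sunset we obtain
\begin{equation}
J_a=\sum_i\frac{c_i}{2m+M_i}\Big(6\lambda_3+\frac\Delta m+\frac{\tau_im}{M_i}\Big).
\end{equation}
The vertex $\lambda_3$ can join the two Higgs lines, with the factor $-2\lambda_3\sum_A[(\tr\,t^A)^2+\tr(t^At^A)]$. The vertex $\varphi^\dagger\cA^2\varphi$ can join either Higgs line to the temporal line, with the factor $-\tr(t^A\{t^A,t^B\}t^B)$. These diagrams give
\begin{equation}
J_b=-2\lambda_3\big[3c_1F(2m,2m;M_1)+c_2F(2m,2m;M_2)\big]-2\sum_{ij}w_{ij}F(m+M_i,m+M_j;m).
\end{equation}

Next consider the spatial gauge boson. The diagram in which the Higgs pair annihilates into it vanishes, because $\int_k(2\mathbf k+\mathbf p)D_m(k)D_m(|\mathbf k+\mathbf p|)=0$. Seagull tadpoles are scaleless. In the other diagrams let $\mathbf t_1,\mathbf t_2$ be the generators acting on the Higgs lines and $\mathbf t_3$ those acting on the temporal line. A self-energy on line $k$ has weight $\mathbf t_k^2$, and an exchange between lines $k$ and $l$ has weight $-\mathbf t_k\cdot\mathbf t_l$. Since $\mathcal O$ is gauge invariant, $\mathbf t_1+\mathbf t_2+\mathbf t_3=0$. This gives
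\[
\mathbf t_k^2=-\sum_{l\ne k}\mathbf t_k\cdot\mathbf t_l,\qquad
-\mathbf t_1\cdot\mathbf t_2=c-\frac{a_i}2,\qquad
-\mathbf t_1\cdot\mathbf t_3=-\mathbf t_2\cdot\mathbf t_3=\frac{a_i}2 .
\]
The sum thus splits into abelian problems, one for each pair of lines,
\begin{equation}
J_c=\sum_ic_i\Big[\Big(c-\frac{a_i}2\Big)G(m,m;M_i)+a_i\,G(m,M_i;m)\Big].
\end{equation}
Here $G(x,y;z)$ is the one-photon correction to a sunset in which the lines of mass $x$ and $y$ have charges $\pm1$ and the third line is neutral.

To compute $G$, define
\begin{equation}
s=x+y+z,\qquad \ell(t)=\frac{\ln(s/2t)}{s-2t}.
\end{equation}
By (\ref{Fx}), (\ref{F2}) and (\ref{Sigma}), the self-energy on the line of mass $x$ gives
\begin{equation}
\int_pD_x^2\,\Sigma_x\,B(p;y+z)=\frac3{2s}+\frac{2(y+z)}s\,\ell(x).
\label{se}
\end{equation}
The exchange diagram has the denominators $q^2$ and
\begin{gather}
P_1=\mathbf k^2+x^2,\quad P_2=(\mathbf k+\mathbf q)^2+x^2,\quad
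P_3=\mathbf k'^2+y^2,\quad P_4=(\mathbf k'+\mathbf q)^2+y^2,\nonumber\\
P_5=(\mathbf k-\mathbf k')^2+z^2 .
\label{P}
\end{gather}
Write $[n]$ for the integral with these six denominators and numerator $n$. In our case
\[
n=(2\mathbf k+\mathbf q)\cdot(2\mathbf k'+\mathbf q)=P_1+P_2+P_3+P_4-q^2-2P_5+2(z^2-x^2-y^2).
\]
Canceling any one denominator leaves an integral of the type $F$,
\begin{align*}
[P_1]=[P_2]&=F(x+z,y;y), & [q^2]&=F(x+y,x+y;z),\\
[P_3]=[P_4]&=F(y+z,x;x), & [P_5]&=F(2x,2y;0).
\end{align*}
For $[1]$ we integrate by parts \cite{ct}. The vanishing of the integral of $\partial_{\mathbf q}\cdot\mathbf q$ acting on the integrand implies $(4-d)[1]=[(P_1-q^2)/P_2]+[(P_3-q^2)/P_4]$. Each term on the right is a mass derivative of the form (\ref{Fx}), and we find
\begin{equation}
[1]=\frac{x\,\ell(x)+y\,\ell(y)-(x+y)\,\ell(x+y)}{2xys}.
\label{tet}
\end{equation}
Adding the exchange diagram and both self-energies,
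\begin{align}
G(x,y;z)={}&\frac3s+\frac2s\big[(y+z)\ell(x)+(x+z)\ell(y)\big]+2F(x+z,y;y)+2F(y+z,x;x)\nonumber\\
&-F(x+y,x+y;z)-2F(2x,2y;0)\nonumber\\
&+\frac{z^2-x^2-y^2}{xys}\big[x\,\ell(x)+y\,\ell(y)-(x+y)\,\ell(x+y)\big].
\label{G}
\end{align}
This completes $J=J_a+J_b+J_c$.

There is an independent test of (\ref{G}). Write $G=\int_p\Pi(p)D_z(p)$, where $\Pi$ is the two-loop correlator of the charged pair. Then $\partial_zG=-\Pi(0)$ at $z=0$. An insertion of the pair at zero momentum is a mass mixing, which can be diagonalized. Therefore $\Pi(0)=-[U(x)-U(y)]/(x^2-y^2)=2\ln(x/y)/(x^2-y^2)$. Differentiating (\ref{G}) at $z=0$ gives $-2[\ell(x)+\ell(y)]/s$, which is indeed $-\Pi(0)$. Further tests appear in section \ref{s:us}.

The logarithm at order $g^4$ can be read off from the ultraviolet divergences of the soft theory, as was done for the QCD pressure in \cite{bn,klrs2}. The theory (\ref{L}) is super-renormalizable. For $\Lambda\sim gT$ its renormalized diagrams contain no large logarithm, and for $\Lambda\sim T$ the hard part contains none. All logarithms of $g$ up to this order thus come from the running of $m^2$ and of the vacuum term between these scales. (The squared Debye masses start to run only at $O(g^6T^2)$ \cite{gv,chala}.) The first effect is included by using $m(\Lambda)$ with $\Lambda\sim gT$.

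The vacuum term has divergences at two and four loops. The four-loop one is cubic in the gauge and quartic couplings, and its $\mu$-dependence belongs to class 3. The two-loop one comes from the sunset diagrams. Their contribution to $\mathcal P$ is $\Gamma\,[1/(4\eps)+\ln(\Lambda/gT)+O(1)]$, with
\begin{equation}
\Gamma=-4\sum_ic_i\big[m^2(\mu)+\rho_i^2\big]-6g_2^2T\,M_2^2(\mu)-24g_3^2T\,M_3^2(\mu).
\end{equation}
The terms $\mp\muf^2$ cancel inside the bracket, so corrections to $c_i$ do not matter. The remaining $\mu$-dependence is of order $g^4$ and is given by (\ref{dm})--(\ref{drho}).

We can now state the main result. For $m\sim gT$ and $\Lambda\sim gT$,
\[
\Xi=\Xi_{\rm hard}+\Xi^{(1)}+\Xi^{(2)}+\Xi^{(3)}+\Xi^{(4)}\ln\frac1g+O(g^4).
\]
The first two soft terms have the form found in \cite{bl,bs}, but now contain the two-loop mass $m(\Lambda)$,
\begin{align}
\Xi^{(1)}&=-\frac{6m}{\pi T}\muf^2,\label{xi1}\\
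\Xi^{(2)}&=\frac{3\muf^2}{4\pi^2T}\Big\{6\lambda_3+\sum_ic_i\Big[\frac{M_i}m-1+4\ln\Big(1+\frac{M_i}{2m}\Big)\Big]\Big\}.
\end{align}
The new terms are
\begin{align}
\Xi^{(3)}&=\frac3{4\pi^3T}\Big\{\sum_{i=1}^3N_ig_i^2M_i\nu_i+m\,Y[\mu_L^2+\mu_R^2]
-\muf^2\Big[(6\lambda+C)m+\frac K{4m}+J\Big]\Big\},\label{xi3}\\
\Xi^{(4)}&=-\frac3{4\pi^2}\Big\{4C\,\delta m^2+2\muf\big(g_1^2\delta\rho_1+3g_2^2\delta\rho_2\big)
+\frac{3g_2^4\nu_2+12g_3^4\nu_3}{\pi^2}\Big\}.\label{xi4}
\end{align}
The susceptibilities follow from (\ref{chi}).

As a check, (\ref{KH}) and (\ref{KD}) give
\[
\frac{\partial K}{\partial\ln\Lambda}=-5c^2-\sum_ic_i\tau_i+\frac{11}2c_2a_2+12c\lambda_3-12\lambda_3^2=\gamma ,
\]
so that $\Xi^{(1)}+\Xi^{(3)}$ is independent of $\Lambda$ at order $g^3$. The pure QCD terms multiply the free quark contribution by
\begin{equation}
1-\frac{g_3^2}{2\pi^2}+\frac{\sqrt2\,g_3^3}{\pi^3}-\frac{3g_3^4}{2\pi^4}\ln\frac1{g_3},
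\label{qcd}
\end{equation}
which is the known series for six flavors \cite{vuorinen}.

\section{Ultrasoft Higgs mass}
\label{s:us}

Near the crossover the Higgs field is much lighter than the temporal fields. Integrating these out leaves an SU(2)$\times$U(1) Higgs theory. At $\mu=0$ its parameters are \cite{klrs,lm}
\begin{gather}
\mbar^2=m^2-\Delta+\delta_2,\qquad
\delta_2=\frac{c_2a_2}2\big(1+3L_{M_2}\big)-\sum_{ij}w_{ij}\Big(\ln\frac\Lambda{M_i+M_j}+\frac12\Big),\nonumber\\
\bar c=c-\frac{c_2a_2}{12M_2},\qquad
\bar\lambda_3=\lambda_3-\frac{T^2}{32}\Big(\frac{g_1^4}{M_1}+\frac{3g_2^4}{M_2}+\frac{4g_1^2g_2^2}{M_1+M_2}\Big).
\label{bar}
\end{gather}
We consider $|\mbar^2|\lesssim g^4T^2$, where this theory is non-perturbative.

At order $\muf^2$ the effective Lagrangian changes by a sum of the operators $1$, $\pp$, $(\pp)^2,\dots$, cf.\ \cite{gynther}. Therefore
\begin{equation}
\av{\pp}-2X=Z_0+Z\,\av{\pp}_{\rm us}+\cdots,
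\label{ope}
\end{equation}
where $\av{\pp}_{\rm us}\sim g^2T$ is the $\overline{\rm MS}$ condensate of the ultrasoft theory. The quartic operator arises from the tree-level exchange of a temporal field. Its coefficient is of size $c_i/M_i^2\sim1/T$ and its expectation value of size $g^4T^2$, so it contributes at order $g^4$. Higher operators contribute less. The term $\delta m^2\av{\pp}_{\rm us}$ is also of order $g^4$.

The coefficients $Z_0$ and $Z$ are determined at the scale $M_i$ and are analytic in $\mbar^2$. We can thus compute them in the window $g^2T\ll\mbar\ll gT$, where
\begin{equation}
\av{\pp}_{\rm us}=-2\mbar+6\bar\lambda_3+\bar c\,(1+4L_{\mbar})-K_H/\mbar+\cdots .
\label{condus}
\end{equation}
We insert (\ref{bar}), re-expand in loops, and compare with section \ref{s:soft} at $m\ll M_i$. The two poles that cancel between (\ref{cond}) and (\ref{X}) are dropped.

For the condensate we use
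\[
K_D=-\frac{\Delta^2}{4m^2}-\frac{2c\Delta}m+\delta_2
+m\Big[\sum_i\frac{c_i\tau_i}{M_i}+\sum_{ij}\frac{2w_{ij}}{M_i+M_j}+\frac{c_2a_2}{M_2}\Big(\frac49+\frac13\ln\frac{M_2}m\Big)\Big]+\cdots .
\]
All terms of (\ref{cond}) that are singular at $m=0$ are reproduced by (\ref{condus}). The difference $\av{\pp}-\av{\pp}_{\rm us}$ is
\begin{equation}
R_1=-\sum_{ij}\frac{w_{ij}}{M_i+M_j}+\frac{c_2a_2}{M_2}\Big(\frac{L_{M_2}}3-\frac{13}{36}\Big).
\label{R1}
\end{equation}
This agrees with eq.~(5.16) of \cite{lm}, which was obtained directly with massless Higgs propagators.

For $X$ we need $F(0,0;M)=\pi^2/(4M)$ and the following limits of (\ref{G}),
\begin{align*}
M\,G(m,m;M)&\to4\ln\frac M{2m}+7-\frac{\pi^2}4,&
M\,G(m,M;m)&\to2\ln\frac M{2m}+5+\frac{\pi^2}4-4\ln2 .
\end{align*}
Expanding the sunset through $m^2$ and $J$ through $m^0$, we obtain
\begin{align}
-2X={}&-4\sum_ic_i\Big(\ln\frac\Lambda{M_i}+\frac12\Big)
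-4\sum_i\frac{c_i}{M_i}\Big[-2m+6\lambda_3+\frac\Delta m+c\,(1+4L_m)\Big]\nonumber\\
&-8\sum_i\frac{c_i}{M_i^2}(m^2-\Delta)+R_2+\cdots,
\label{Xexp}
\end{align}
where
\begin{align}
R_2={}&2\pi^2\lambda_3\Big(\frac{3c_1}{M_1}+\frac{c_2}{M_2}\Big)+8\sum_{ij}w_{ij}F(M_i,M_j;0)\nonumber\\
&-\sum_i\frac{c_i}{M_i}\Big[c\Big(24-\pi^2-16\ln\frac\Lambda{M_i}\Big)+a_i\Big(6+\frac{3\pi^2}2-16\ln2\Big)\Big].
\end{align}
The square bracket in (\ref{Xexp}) is the two-loop condensate, as (\ref{ope}) requires. In particular the terms $a_i\ln m$ have canceled between the two functions $G$, which tests the group factors in $J_c$. The first term on the second line is proportional to $\mbar^2$ and is of order $g^4$ near the crossover.

Reading off $Z$ and $Z_0$ and adding the Debye mass terms, we arrive at
\begin{align}
\Xi={}&\Xi_{\rm hard}+\frac3{4\pi^3T}\sum_{i=1}^3N_ig_i^2M_i\nu_i\nonumber\\
&+\frac{12\muf^2}T\Big\{\Big(1-\sum_i\frac{c_i}{\pi M_i}\Big)\av{\pp}_{\rm us}
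-\sum_i\frac{c_i}{4\pi^2}\Big(\ln\frac\Lambda{M_i}+\frac12\Big)+\frac{R_1+R_2}{(4\pi)^3}\Big\}.
\label{cross}
\end{align}
The error is of order $g^4$, up to logarithms, for either sign of $\mbar^2$. The condensate runs as $d\av{\pp}_{\rm us}/d\ln\Lambda=4\bar c/(4\pi)^2$, and this cancels the explicit $\Lambda$-dependence at orders $g^2$ and $g^3$. No non-perturbative input is needed beyond the condensate at $\mu=0$, which has been measured on the lattice \cite{dr}.

\section{Relation between $B$ and $B-L$}
\label{s:kappa}

As in \cite{bs}, we obtain $\av B$ by introducing a chemical potential for $B+L$ to first order. Keep at first only the top Yukawa coupling $h_t$, and take family-independent chemical potentials. Through order $g^3$ we then have $\Xi=\sum_\alpha k_\alpha\mu_\alpha^2$, where $\alpha$ now includes $\varphi$ and the $k_\alpha$ are read off from the previous sections. At leading order $(k_q,k_u,k_d,k_\ell,k_e,k_\varphi)=(18,9,9,6,3,4)$. Setting $\mu_L=-\mu_B$ and eliminating $\mu_Y$ gives $B=\kappa(B-L)$, with
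\begin{equation}
\kappa=\frac{\Xi_{BB}\Xi_{YY}-\Xi_{BY}(\Xi_{BY}-\Xi_{LY})}{(\Xi_{BB}+\Xi_{LL})\Xi_{YY}-(\Xi_{BY}-\Xi_{LY})^2},
\qquad \Xi_{QQ'}=\sum_\alpha k_\alpha Q_\alpha Q'_\alpha .
\label{kappa}
\end{equation}
Near the free value $28/79$,
\[
79^2\,\delta\kappa=42\,\delta k_q-35\,\delta k_u+95\,\delta k_d-175\,\delta k_\ell-66\,\delta k_e-12\,\delta k_\varphi .
\]
The shift caused by (\ref{xi3}) is therefore
\begin{align}
\delta\kappa=\frac1{79^2\pi^3T}\Big\{&1296\,g_3^2M_3-\frac{1215}8g_2^2M_2-\frac{2871}8g_1^2M_1+\frac{63}4h_t^2m\nonumber\\
&+9\Big[(6\lambda+C)m+\frac K{4m}+J\Big]\Big\}.
\end{align}
The other $g^3$ terms of $\kappa$ are products of lower-order corrections and are contained in (\ref{kappa}).

To indicate the sizes we insert round values typical of $T\sim1$~TeV: $g_1^2=0.13$, $g_2^2=0.4$, $g_3^2=1$, $h_t^2=0.6$, $\lambda=0.07$, $m_0=0$, and $m=T/2$ at $\Lambda=T$. Then (\ref{kappa}) gives
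\begin{center}
\begin{tabular}{c|cccc}
$k_\alpha$ through order & $g^0$ & $g^1$ & $g^2$ & $g^3$\\\hline
$\kappa$ & 0.354 & 0.356 & 0.346 & 0.355
\end{tabular}
\end{center}
The two three-loop terms are $K/(4m)\simeq-1.04\,T$ and $J\simeq0.95\,T$. They nearly cancel, so the part that follows from the $\mu=0$ pressure would be misleading on its own. For the same gauge couplings, the factor multiplying the condensate in (\ref{cross}) is $0.87$.

The change in $\kappa$ is dominated by QCD. By (\ref{qcd}), the $g_3^3$ term removes a fraction $2\sqrt2\,g_3/\pi\simeq0.9$ of the $g_3^2$ term. The QCD logarithm then lowers $\kappa$ by $0.003$ per unit of $\ln(1/g_3)$. The series converges slowly, and the last entry of the table should not be read as accurate to three digits. The gluonic term does not involve the Higgs field and is present at sphaleron freeze-out as well. Its size, about $10^{-2}$, may be compared with the uncertainty of the conversion factor $0.3328(5)$ quoted in \cite{benso}. We have not repeated the freeze-out calculation.

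If $B-L=0$, the charged lepton Yukawa couplings $h_a$ still induce a baryon number $B=\kappa'\sum_ah_a^2X_a$ \cite{ls,benso}. Our result gives the first correction to $\kappa'$ in the symmetric phase. By (\ref{hard}) and (\ref{xi3}), the flavor-dependent part of $\Xi$ is
\[
-\zeta\sum_ah_a^2\big(\mu_{\ell_a}^2+\mu_{e_a}^2\big),\qquad \zeta=\frac3{8\pi^2}\Big(1-\frac{2m}{\pi T}\Big).
\]
Without it one has $\mu_B=\mu_Y=0$ and $X_a/V=-T^2\mu_{\ell_a}/2$. At these chemical potentials it adds $\frac13\zeta\sum_ah_a^2X_a$ to both the doublet and the singlet lepton number. Restoring $B-L=0$ and hypercharge neutrality, with $k_\varphi=4-6m/(\pi T)$, yields
\begin{equation}
\kappa'=\frac1{8\pi^2}\Big(1-\frac{2m}{\pi T}\Big)\frac{156+8k_\varphi}{264+13k_\varphi}\,\big[1+O(g^2)\big].
\end{equation}
At leading order this is $47/(632\pi^2)$, in agreement with eq.~(2.24) of \cite{benso} at vanishing Higgs expectation value. For $m=T/2$ the correction reduces it by about 30\%.

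\section{Conclusions}

We have extended the susceptibilities in the symmetric phase of the Standard Model from order $g^2$ to orders $g^3$ and $g^4\ln(1/g)$, for general conserved charges. Near the crossover, order $g^3$ is fixed by the same Higgs condensate that enters at order $g^2$, with a modified coefficient and a calculable additive term. At TeV temperatures the new terms undo most of the $g^2$ correction to the ratio of $B$ and $B-L$, and they noticeably reduce the baryon number induced by flavor asymmetries.

We have not computed the non-logarithmic term of order $g^4$, which needs hard three-loop and soft four-loop diagrams. Nor have we treated Higgs expectation values of order $T$. At order $g^5$ the magnetic sector contributes even far above the crossover, and non-perturbative input is then required at all temperatures.

\appendix
\section{The three-loop condensate}

We compute the $m$-dependent three-loop vacuum diagrams of (\ref{L}) at $\mu=0$ in Feynman gauge. If $\mathcal P_3$ denotes their sum, including the mass counterterm, then $K=\frac12\partial_m\mathcal P_3$. The only additional integral is the basketball \cite{rajantie},
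\begin{equation}
W(m_1,\dots,m_4)=-\sum_km_k\Big[\frac1{4\eps}+2+\ln\frac\Lambda{m_1+\dots+m_4}+\frac{L_{m_k}}2\Big].
\end{equation}
We abbreviate $E=1/\eps+6L_m$, $A=A(m)$, $B=B(p;m)$, $S_0=S(m,m,0)$ and $S_1=S(m,0,0)$. Then
\begin{gather*}
W_2\equiv W(m,m,0,0)=-m\big(\tfrac12E+4\big),\qquad W_4\equiv W(m,m,m,m)=-m(E+8-4\ln2),\\
AS_0=-m\big(\tfrac14E+1\big),\qquad AS_1=AS_0-m\ln2,\qquad AU(m)=-\tfrac12m(E+3),\\
F_1\equiv F(m,m;m)=\frac{\pi^2}{12m},\qquad F_0\equiv F(2m,2m;0)=\tfrac12F(m,m;0)=\frac{\ln2}m .
\end{gather*}

The transverse one-loop self-energy of the spatial gauge fields of group $i$ is
\[
\frac{\tau_i\pi_m+\frac12a_i\pi_{M_i}-\frac12(3d-2)a_i\pi_0}{d-1},\qquad
\pi_x(q)=q^2B(q;2x)+4x^2\big[B(q;2x)-B(0;2x)\big],
\]
where $B(q;2x)$ is here the $d$-dimensional bubble with two equal masses. With $w=\sum_{ij}w_{ij}$ and the tadpoles (\ref{tad}), the diagrams add up to
\begin{align}
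\mathcal P_3={}&c^2V_1-2c\,\Pi_\varphi U(m)+\frac{\Pi_\varphi^2}{2m}
+\sum_i\frac{N_i}4\Big[\frac{\Pi_i^2}{2M_i}-2a_i\Pi_iU(M_i)\Big]\nonumber\\
&+\frac1{2(d-1)}\Big\{\sum_ic_i\tau_iV_2(m,m)+c_2a_2\big[V_2(m,M_2)-(3d-2)V_2(m,0)\big]\Big\}\nonumber\\
&+6\lambda_3^2W_4+\sum_{ij}w_{ij}W(m,m,M_i,M_j)+d\,wW_2\nonumber\\
&-2wV_3+\tfrac14(2c^2-c_2a_2)V_4+\tfrac13c_2a_2V_5+\frac{\gamma A}{2\eps}.
\label{P3}
\end{align}
The first two lines are the Higgs, temporal and spatial gauge rings with two self-energy insertions. The third line contains the basketballs. The last line consists of the Higgs loop with one seagull and two cubic gauge vertices, the loop with two crossed gauge lines, the loop attached to a three-gauge vertex, and the counterterm.

Squaring (\ref{Sigma}) and using (\ref{F2}) gives
\begin{align*}
V_1=\int_pD_m^2\Sigma_m^2&=-\frac{A^2}{2m}-2AU(m)+4W_2-16m^2F_1+16m^4\!\int_pD_m^2B^2\\
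&=-m\Big(E+\frac{35}2+\frac{2\pi^2}3\Big).
\end{align*}
In $V_2(m,M)=\int_q\pi_m\pi_M/q^4$ we multiply out the two terms of each factor. This produces $W(m,m,M,M)$, the mixed term $4M^2[F(2m,2M;0)-B(0;2M)S_0]$ and its mirror image, and a finite remainder. By (\ref{AB}) the remainder is $16m^2M^2\int_{2m}^\infty dt\int_{2M}^\infty dt'\,[t^2t'^2(t+t')]^{-1}$. With $B(0;2M)=(1+2\eps L_M)/(2M)$ the sum is
\begin{align*}
V_2(m,M)={}&-(m+M)\Big(\frac1\eps+\frac{13}3+4L_{m+M}\Big)-2mL_m-2ML_M\\
&+\frac43\Big[\frac{M^2}m\ln\Big(1+\frac mM\Big)+\frac{m^2}M\ln\Big(1+\frac Mm\Big)\Big].
\end{align*}
In $V_3$ each of the two subloops is a vector along the momentum $\mathbf p$ of the middle Higgs line. Projecting on $\mathbf p$ and using partial fractions,
\begin{align*}
V_3&=\int_pD_m\frac{[(3p^2-m^2)B-A]^2}{4p^2}\\
&=\frac14\Big[9W_2+2m^2F_0-16m^2F_1+2AS_1-8AS_0-\frac{A^3}{m^2}\Big]
=-m\Big(\frac34E+\frac{29}4+\frac{\pi^2}3\Big).
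\end{align*}
The same steps give the auxiliary integral
\[
V_0=\int_pD_m\frac{[(p^2+m^2)B+A]^2}{2p^2}=-\frac m2(E+5).
\]

The crossed diagram $V_4$ has the denominators of (\ref{P}) with $x=y=m$ and $P_5=p^2$. With $P=P_1+\dots+P_4$, its numerator is $(P-q^2-2p^2-4m^2)(P-p^2-2q^2-4m^2)$. Up to symmetries of the diagram, the required terms are
\begin{gather*}
[1]=\frac{1-\ln2}{4m^3},\quad[P_1]=F_1,\quad[p^2]=F_0,\quad[P_1P_2]=0,\quad[P_1P_4]=W_2,\quad[P_1p^2]=AS_0,\\
[p^2q^2]=W_4,\qquad[p^4]=2AS_0-2m^2F_0-\tfrac12W_4,\qquad[P_1^2]=V_0-W_2 .
\end{gather*}
The first of these is (\ref{tet}). They sum to $V_4=-m(E+14-24\ln2+8\pi^2/3)$.

In $V_5$ let $P_n=\mathbf k_n^2+m^2$, $n=1,2,3$, be the Higgs denominators, and let $\mathbf q_1=\mathbf k_2-\mathbf k_3$, and cyclic, be the gauge momenta. The numerator is
\begin{align*}
&\sum_{\rm cyclic}(\mathbf k_2+\mathbf k_3)\cdot(\mathbf k_3+\mathbf k_1)\;(\mathbf q_1-\mathbf q_2)\cdot(\mathbf k_1+\mathbf k_2)\\
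&\qquad=-\sum_{n<n'}(P_n-P_{n'})^2+2\sum_{n\ne n'}P_nq_{n'}^2-4m^2\sum_nq_n^2-\frac12\Big(\sum_nq_n^2\Big)^2 .
\end{align*}
For these denominators $[P_1P_2]=[P_1q_2^2]=0$, $[P_1^2]=-W_2/2$, $[q_1^2]=F_1$, $[q_1^2q_2^2]=AS_0$ and $[q_1^4]=2AS_0-V_0$. Hence $V_5=-m(\frac34E+\frac{39}4+\pi^2)$.

Before the counterterm is added, the diagrams without temporal fields contribute to $\mathcal P_3/(2m)$
\begin{align}
&c^2\Big(-\frac34E-\frac{35}4+6\ln2-\frac{\pi^2}3\Big)+c_2a_2\Big(\frac78E+2-3\ln2\Big)
-\sum_ic_i\tau_i\Big(\frac E4+\frac43-\frac43\ln2\Big)\nonumber\\
&\qquad+3c\lambda_3(E+3)-\lambda_3^2(3E+15-12\ln2).
\label{PH}
\end{align}
The counterterm replaces $E$ by $4L_m-2$. Differentiation with respect to $m$ then gives (\ref{KH}). As a check, take an adjoint scalar, $c=a=2\tau$, with $\lambda_3=0$. The pole cancels, and each real component contributes $-a^2m(\frac{89}{24}+\frac{\pi^2}6-\frac{11}6\ln2)$, which is the result of \cite{bn}.

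After renormalization, the remaining $m$-dependent terms of $\mathcal P_3/2$ are
\begin{align}
&\frac{\Delta^2}{4m}+2c\Delta L_m+m^2\sum_i\frac{c_i\tau_i}{2M_i}-\frac12\sum_{ij}w_{ij}\big[(2m+M_i+M_j)L_{ij}+3m\big]\nonumber\\
&+c_2a_2\Big[m\Big(\frac1{12}+2L_{M_2}\Big)-\frac{m+M_2}2L_{22}\Big]\nonumber\\
&+\frac{c_2a_2}6\Big[\frac{M_2^2}m\ln\Big(1+\frac m{M_2}\Big)+\frac{m^2}{M_2}\ln\Big(1+\frac{M_2}m\Big)\Big].
\end{align}
Their derivative is (\ref{KD}). The coefficient of the last line is half of that printed in eq.~(35) of \cite{gv}. Our value is the one that reproduces the matching relations (\ref{bar}) and the constant (\ref{R1}) of \cite{lm}.

\end{document}
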